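\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Vacuum Tunneling in Extra Dimensions With an External Flux: The Exponent With All Modes Included}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An SU(2) Higgs doublet in M$_4\otimes$S$_1$ with an external flux has been reported to possess a false vacuum with a tunneling exponent of order $10^9$. We show that this state is a saddle point, and that on a circle no value of the flux produces any false vacuum. On a torus a flux above an explicit threshold does produce one. It stabilizes the state in which the neutral component winds once around a circle of radius $R$. Keeping every Kaluza-Klein mode and making no thin wall approximation, we prove that a bounce exists for this state, and we bound the action of every bounce from below. For $5/2<\mu^2R^2\le3$ the infimum of the tunneling exponent over all stabilizing fluxes is exactly $32\pi^2(2\mu^2R^2-5)/9\lambda$, where $\mu$ and $\lambda$ are the parameters of the Higgs potential. For all larger radii the same formula holds to within a factor of two.
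\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the lifetime of the vacuum states that an external flux creates for a Higgs doublet in compact extra dimensions. Roy \cite{roy} studied the question for the model of \cite{roy2}, in which a flux $b$ threads a circle of radius $R$. He kept the zero modes, took the state polarized along the charged component as a false vacuum, and applied Coleman's thin wall method \cite{coleman}. His result for the exponent in $\Gamma/V=Ae^{-B}$ was
\begin{equation}
B=\frac{4\pi^2}{3\lambda}\,\frac{\mu^8(\mu^2-b^2/R^2)^2}{[\mu^4-(\mu^2-b^2/R^2)^2]^3}.
\label{old}
\end{equation}
We will see that no barrier protects that state, so (\ref{old}) does not describe its decay. The higher modes do not supply a substitute. A flux does create a false vacuum once there are two extra dimensions. Our main result, equations (\ref{res1})--(\ref{res3}), gives the tunneling exponent of that vacuum with the whole tower of modes included. As in the tunneling calculation of \cite{roy}, we work in the scalar sector, with the gauge field and the geometry held fixed.

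The global minima of twisted O($N$) models on a circle were classified in \cite{ohnishi}, and those of a scalar on a magnetized torus were studied in a lowest mode approximation in \cite{akamatsu}. It is known from Bose gases that a second component tends to destabilize a winding state \cite{smyrnakis}. For one complex field, the decay of winding has been estimated from vortex nucleation \cite{kao,blanco} and from scaling near the critical current \cite{polkovnikov}. Decay in the presence of a compact dimension has also been treated with thin walls \cite{antoniadis}. The closest general result is that of Sato and Takimoto \cite{sato}: if a potential for canonical real fields lies above $-\lambda_{\rm cr}|\phi|^4/4$, with the false vacuum at the origin, then $B\ge24/\lambda_{\rm cr}$. We follow their strategy, using the sharp Sobolev constant $8\pi^2/3$ in place of 24. The new step is to find the best quartic coefficient over infinitely many coupled modes, and to show that bounces of the full theory approach the resulting bound. We know of no earlier exact exponent for a winding vacuum of this kind.

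Sec.~II fixes the notation. Sec.~III rules out false vacua on the circle and finds them on the torus. Sec.~IV proves the inequality for the potential on which the paper rests. Sec.~V turns it into bounds on the bounce action. Sec.~VI states the result, with its limits and a numerical illustration.

\section{Summary of the theory}

The internal space is either a circle with coordinate $y$ and radius $R$, or the product of that circle with a second one having coordinate $z$ and radius $r$. The fluxes through the circles are $b$ and $c$. They act on the top component of the doublet $\chi=(\chi_1,\chi_2)$ through
\begin{equation}
D_y=\partial_y+\frac{ib}{R}Q,\qquad D_z=\partial_z+\frac{ic}{r}Q,\qquad Q=\begin{pmatrix}1&0\\0&0\end{pmatrix}.
\end{equation}
The field is periodic. An integer shift of a flux only relabels the modes, so we take $|b|,|c|\le\frac12$. We set $\hbar=1$.

Let $\langle\cdot\rangle$ be the average over the internal space, and write $(f,g)=\langle f^\dagger g\rangle$ and $\|f\|^2=(f,f)$. We absorb the internal volume into the field and the coupling, so that $\lambda>0$ is the four dimensional coupling. The Euclidean action is
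\begin{equation}
S=\int d^4x\,\big(\|\partial_\mu\chi\|^2+U[\chi]\big),\qquad
U[\chi]=\Big\langle|D\chi|^2-\mu^2|\chi|^2+\frac\lambda2|\chi|^4\Big\rangle .
\end{equation}
On constant fields on the circle, $U$ is the potential of \cite{roy}. Its global minimum is attained at the true vacuum $\phi_-=(0,\mu/\sqrt\lambda)$. A false vacuum is a local minimum of $U$ that is not global.

A stationary point $\chi_s$ of $U$ obeys $L_s\chi_s=0$, where
\begin{equation}
L_s=-D^2-\mu^2+\lambda|\chi_s|^2 .
\end{equation}
Completing the square in the quartic term gives, for any $\chi=\chi_s+\eta$, the exact identity
\begin{equation}
U[\chi]-U[\chi_s]=(\eta,L_s\eta)+\frac\lambda2\Big\langle\big(|\chi|^2-|\chi_s|^2\big)^2\Big\rangle .
\label{id}
\end{equation}
The squared masses about $\chi_s$ are the eigenvalues of its quadratic part,
\begin{equation}
(\eta,L_s\eta)+2\lambda\big\langle({\rm Re}\,\chi_s^\dagger\eta)^2\big\rangle .
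\label{hess}
\end{equation}

\section{The false vacuum}

We begin on the circle. The state considered in \cite{roy} is $\phi_+=(v_+,0)$, with $\lambda v_+^2=\mu^2-b^2/R^2>0$ and $b\ne0$. Here $L_s=-D^2-b^2/R^2$. This operator is nonnegative on the charged component, but the neutral modes have
\begin{equation}
m_k^2=\frac{k^2-b^2}{R^2},\qquad k\in\mathbb Z .
\label{tach}
\end{equation}
There is therefore exactly one complex tachyon, at $k=0$. Moreover,
\begin{equation}
U[v_+(\cos\vartheta,\sin\vartheta)]-U[\phi_+]=-\frac{b^2v_+^2}{R^2}\sin^2\vartheta .
\end{equation}
Rotating the doublet to $\vartheta=\pi/2$ and then increasing its length takes $\phi_+$ to $\phi_-$ with $U$ decreasing throughout. The same fact is visible in the auxiliary potential $U_0$ of \cite{roy}. It depends on a single linear combination of $|\phi_1|^2$ and $|\phi_2|^2$, so a flat valley joins its two minima and the wall tension is zero.

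The following stronger statement holds. \emph{On the circle, for every flux, each stationary point of $U$ is either a global minimum or has a tachyon.}

If $L_s\ge0$, then $\chi_s$ is a global minimum by (\ref{id}). Suppose it is not, and let $L_1$ and $L_2$ be the charged and neutral blocks of $L_s$. Since $|\partial_y|f||\le|(\partial_y+ib/R)f|$, the lowest eigenvalue of $L_2$ is no greater than that of $L_1$. It is thus negative, with an eigenfunction $u_0>0$. By (\ref{hess}) it suffices to find $\eta$ with $(\eta,L_s\eta)<0$ and ${\rm Re}\,\chi_s^\dagger\eta=0$. The functions $u_1=e^{iby/R}\chi_{s1}$ and $u_2=\chi_{s2}$ solve the same real equation,
\begin{equation}
-u''+(\lambda|\chi_s|^2-\mu^2)u=0 .
\label{hill}
\end{equation}

If $b=0$, all four real components of $\chi_s$ solve (\ref{hill}), so $\chi_s$ stays in a fixed real two dimensional subspace of $\mathbb C^2$. We take $\eta$ to be $u_0$ times a constant vector perpendicular to that subspace.

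If $b\neq0$, the Wronskian of $u_1$ and $u_2$ is constant and is multiplied by $e^{2\pi ib}\ne1$ on going around the circle. It therefore vanishes, and $u_1,u_2$ are linearly dependent. They have different periodicities, so one of them is zero. If $u_2=0$ we take $\eta=(0,u_0)$. Otherwise $u_1=0$, and the real or imaginary part of $u_2$ is a nonzero real periodic solution $u$ of (\ref{hill}). It is orthogonal to $u_0$ and so changes sign. Put $\eta_1=e^{-iby/R}u$ on one maximal arc where $u>0$, and $\eta_1=0$ elsewhere. Integration by parts gives $(\eta_1,L_1\eta_1)=0$. If $L_1$ were nonnegative, $\eta_1$ would solve $L_1\eta_1=0$. This is impossible for a nonzero function that vanishes on an arc. Hence $L_1$ has a negative mode, which we take as $\eta$. This proves the statement.

We now go to the torus. The state $\phi_+$ remains unstable there for the same reason as before. Consider instead the neutral winding states
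\begin{equation}
\chi^{(n)}=\begin{pmatrix}0\\ v_ne^{iny/R}\end{pmatrix},\qquad \lambda v_n^2=\mu^2-\frac{n^2}{R^2}>0,\qquad n\ne0,
\end{equation}
for which $L_s=-D^2-n^2/R^2$. The charged modes $e^{i(ky/R+lz/r)}$ have
\begin{equation}
m_{kl}^2=\frac{(k+b)^2-n^2}{R^2}+\frac{(l+c)^2}{r^2}.
\end{equation}
The second term of (\ref{hess}) mixes the neutral modes $(n+k,l)$ and $(n-k,-l)$. With $q^2=k^2/R^2+l^2/r^2$, their mass matrix has diagonal entries $q^2\pm2nk/R^2+\lambda v_n^2$ and off diagonal entry $\lambda v_n^2$, so
\begin{equation}
m_\pm^2=q^2+\lambda v_n^2\pm\sqrt{\lambda^2v_n^4+4n^2k^2/R^4}.
\end{equation}
At $k=l=0$ the lower sign gives the Goldstone mode of the overall phase. The other neutral masses are positive when $q^2(q^2+2\lambda v_n^2)>4n^2k^2/R^4$, and the most restrictive case is $k=\pm1$, $l=0$. Thus all squared masses except that of the Goldstone mode are positive if and only if
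\begin{equation}
M^2\equiv\frac{b^2}{R^2}+\frac{c^2}{r^2}-\frac{n^2}{R^2}>0
\qquad\text{and}\qquad
\mu^2R^2>3n^2-\frac12 .
\label{stab}
\end{equation}
The second condition is the known Eckhaus condition for a finite ring \cite{tuckerman}. The first shows that the stability is due to the flux. From here on we take $n=1$ and assume (\ref{stab}). Suitable fluxes exist exactly when $r<R/\sqrt3$.

\section{The tunneling potential}

We measure lengths in units of $R$ and set
\begin{equation}
\chi=v_1\psi,\qquad \psi=\begin{pmatrix}0\\e^{iy}\end{pmatrix}+\eta,\qquad
\Lambda=\mu^2R^2-1>\frac32,\qquad m=MR>0 .
\end{equation}
By (\ref{id}), the action relative to the winding state is
\begin{equation}
\frac{\Lambda}{\lambda}(T+P),\qquad T=\int d^4x\,\|\partial_\mu\eta\|^2,\qquad P=\int d^4x\,W,
\label{action}
\end{equation}
where
\begin{equation}
W=(\eta,L\eta)+\frac\Lambda2\langle\sigma^2\rangle
=\Big\langle|D\psi|^2-|\psi|^2+\frac\Lambda2(|\psi|^2-1)^2\Big\rangle ,
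\label{W}
\end{equation}
\begin{equation}
L=-D^2-1,\qquad \sigma=|\psi|^2-1=2\,{\rm Re}(e^{-iy}\eta_2)+|\eta|^2 .
\end{equation}
Write the $z$ independent part of $\eta_2$ as $\sum_k\xi_ke^{iky}$. The eigenvalues of $L$ are
\begin{equation}
\begin{array}{ll}
k^2-1&\text{on the neutral modes with } l=0,\\
\text{at least } k^2+2&\text{on the neutral modes with } l\ne0,\\
\text{at least } k^2+2bk+m^2\ge m^2\quad&\text{on the charged modes.}
\end{array}
\label{spec}
\end{equation}
The second line uses $R^2/r^2>3$. The only negative direction of $L$ is $\xi_0$.

We first check that the winding state is a false vacuum beyond quadratic order. \emph{There is a $d_0>0$ such that}
\begin{equation}
W\ge0\quad\text{whenever}\quad\|\eta\|\le d_0 .
\label{local}
\end{equation}
Let $\eta'$ be $\eta$ with the mode $\xi_1$ removed. For $j=1,2$,
\[
\sigma_j\equiv\langle e^{-ijy}\sigma\rangle=\xi_{1+j}+\bar\xi_{1-j}+N_j,\qquad
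|N_j|\le2|\xi_1|\,\|\eta'\|+\|\eta'\|^2\le3\|\eta\|\,\|\eta'\| .
\]
Also $\langle\sigma^2\rangle\ge2|\sigma_1|^2+2|\sigma_2|^2$. For a fixed $\Lambda'$ with $\frac32<\Lambda'<\Lambda$ there is therefore a constant $C$ such that
\[
W\ge(\eta,L\eta)+\Lambda'|\xi_2+\bar\xi_0|^2+\Lambda'|\xi_3+\bar\xi_{-1}|^2-C\|\eta\|^2\|\eta'\|^2 .
\]
The quadratic forms in $(\bar\xi_0,\xi_2)$ and $(\bar\xi_{-1},\xi_3)$ are positive definite, with determinants $2\Lambda'-3$ and $8\Lambda'$. On all remaining modes of $\eta'$ we have $L\ge\min(m^2,2)$. Hence $W\ge(C'-C\|\eta\|^2)\|\eta'\|^2$ with $C'>0$, which gives (\ref{local}).

The central estimate holds for fields of any size. \emph{For every $\eta$,}
\begin{equation}
W\ge-\frac{\|\eta\|^4}{4\theta},\qquad
\theta=\frac{\min(2\Lambda-3,\ \Lambda-1)}{3\Lambda}.
\label{main}
\end{equation}
The rest of this section proves (\ref{main}). The method is to hold the negative mode $\xi_0$ fixed, and to bound the quartic terms from below by quadratic ones that depend on it.

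The symmetry $\psi(y)\to e^{-iy_0}\psi(y+y_0)$ preserves $W$ and $\|\eta\|$, so we may take $\xi_0=-a$ with $a\ge0$. By (\ref{spec}), $W\ge-a^2$. Since $\|\eta\|\ge a$ and $\theta<\frac13$, this already gives (\ref{main}) if $a=0$ or $a^2\ge\frac43$. We may thus assume $0<a<\frac65$. Define
\begin{equation}
\alpha=\frac a{1+a},\qquad p=a\alpha,\qquad \omega=a+\frac{a^2}4,\qquad\nu=\omega+p,
\end{equation}
\begin{equation}
h(y)=-p-2\alpha\cos y-2p\cos2y ,
\end{equation}
and note that $\alpha+p=a$. Completing squares gives
\[
\frac\Lambda2\sigma^2\ge h\sigma-\frac{h^2}{2\Lambda},\qquad
\frac{\|\eta\|^4}{4\theta}\ge\nu\|\eta\|^2-\theta\nu^2 .
\]
Therefore $F\equiv W+\|\eta\|^4/4\theta$ satisfies
\begin{equation}
F\ge(\eta,H\eta)+2\,{\rm Re}\langle he^{-iy}\eta_2\rangle-\frac{\alpha^2+\frac32p^2}{\Lambda}-\theta\nu^2,
\label{F1}
\end{equation}
where
\begin{equation}
H=L+\omega-2\alpha\cos y-2p\cos2y .
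\end{equation}

The operator $H$ does not mix the two components or different values of $l$. Within each sector we use the Schur test. For positive weights $w_k$, the inequality $2|\zeta_j\zeta_k|\le(w_k/w_j)|\zeta_j|^2+(w_j/w_k)|\zeta_k|^2$ implies
\begin{equation}
\sum_kd_k|\zeta_k|^2-2\,{\rm Re}\sum_k\big(\alpha\bar\zeta_k\zeta_{k+1}+p\,\bar\zeta_k\zeta_{k+2}\big)\ge\sum_k\gamma_k|\zeta_k|^2,
\label{schur}
\end{equation}
\[
\gamma_k=d_k-\alpha\,\frac{w_{k-1}+w_{k+1}}{w_k}-p\,\frac{w_{k-2}+w_{k+2}}{w_k}.
\]
If the variable $\zeta_0$ is absent, the same inequality holds with $w_0=0$ and the term $k=0$ omitted.

\emph{Charged modes.} We have $k^2+2bk=(\frac12+b)(k^2+k)+(\frac12-b)(k^2-k)$, and $k\to-k$ exchanges $k^2+k$ with $k^2-k$. To show $H\ge0$ for every $b$ it is thus enough to treat $d_k=k^2+k+\omega$. Choose $w_k=w_{-1-k}=t^k$ for $k\ge0$, with $t=a/2<1$. Then $\gamma_{-1-k}=\gamma_k$, and
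\begin{align*}
\gamma_0&=\omega-\alpha-at-pt^2=\tfrac14p\,(3-a-a^2)>0,\\
\gamma_1&=2+\omega-a/t-\alpha t-pt^2\ge\omega-a>0,\\
\gamma_k&\ge6+\omega-\frac\alpha t-\frac p{t^2}-\alpha t-pt^2\ge6-\frac6{1+a}+\omega-a>0\qquad(k\ge2).
\end{align*}
The charged modes therefore contribute a nonnegative amount to (\ref{F1}).

\emph{Neutral modes with $l\ne0$.} Here $H\ge2+\omega-2a>0$. These modes do not enter the linear term of (\ref{F1}), so their contribution is also nonnegative.

\emph{Neutral modes with $l=0$.} The linear term in (\ref{F1}) is
\[
-2\,{\rm Re}\big[p\,\xi_1+\alpha(\xi_0+\xi_2)+p(\xi_{-1}+\xi_3)\big].
\]
The terms of $(\eta,H\eta)$ that contain $\xi_0=-a$ are
\[
(\omega-1)a^2+2\alpha a\,{\rm Re}(\xi_1+\xi_{-1})+2pa\,{\rm Re}(\xi_2+\xi_{-2}).
\]
Because $p=a\alpha$, the terms linear in $\xi_{\pm1}$ cancel. This is the reason for the choice of $h$, since $L$ gives no control over these two modes. The total for the sector is
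\begin{equation}
(\omega-1)a^2+2\alpha a+2\,{\rm Re}\big[(pa-\alpha)\xi_2+pa\,\xi_{-2}-p\,\xi_3\big]+\mathcal Q,
\label{neutral}
\end{equation}
where $\mathcal Q$ is the left side of (\ref{schur}) for the $\xi_k$ with $k\ne0$, and $d_k=k^2-1+\omega$. Choose $w_0=0$, $w_{\pm1}=w_{\pm2}=1$, and $w_k=\alpha$ for $|k|\ge3$. Then
\begin{align*}
\gamma_{\pm1}&=\omega-a-p\alpha=\frac{a^2(1-a)^2}{4(1+a)^2}\ge0,&
\gamma_{\pm2}&=3+\omega-a\ge3,\\
\gamma_{\pm3}&=7+\omega-2a=6+(1-a/2)^2\ge6,&
\gamma_k&\ge15-2a>0\quad(|k|\ge4).
\end{align*}
So $\mathcal Q\ge3|\xi_2|^2+3|\xi_{-2}|^2+6|\xi_3|^2$. Minimizing (\ref{neutral}) over these three variables gives
\begin{equation}
F\ge(\omega-1)a^2+2\alpha a-\frac{(pa-\alpha)^2+p^2a^2}3-\frac{p^2}6-\frac{\alpha^2+\frac32p^2}\Lambda-\theta\nu^2 .
\end{equation}
We divide by $\alpha^2$ and use $a/\alpha=1+a$ and $p/\alpha=a$:
\begin{equation}
\frac F{\alpha^2}\ge\frac23+a+\frac74a^2+\frac32a^3-\frac5{12}a^4-\frac1\Lambda\Big(1+\frac32a^2\Big)-\theta\Big(1+\frac94a+\frac14a^2\Big)^2 .
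\label{poly}
\end{equation}

The right side is affine in $(1/\Lambda,\theta)$. By the definition of $\theta$, this point lies on the broken line through $(\frac23,0)$, $(\frac12,\frac16)$ and $(0,\frac13)$, so only these three corners need to be checked. There the right side of (\ref{poly}) equals, respectively,
\begin{align*}
&a+\tfrac34a^2+\tfrac32a^3-\tfrac5{12}a^4,\\
&\tfrac14a+\tfrac7{96}a^2+\tfrac{21}{16}a^3-\tfrac{41}{96}a^4,\\
&\tfrac13-\tfrac12a-\tfrac5{48}a^2+\tfrac98a^3-\tfrac7{16}a^4 .
\end{align*}
For $0<a<\frac65$ the first two are positive, because the cubic term exceeds the quartic one. In the third we use $\frac98a^3-\frac7{16}a^4\ge\frac35a^3\ge\frac35(a^2-\frac14a)$. It is then at least $\frac13-\frac{13}{20}a+\frac{119}{240}a^2$, whose discriminant is negative. Hence $F\ge0$, and (\ref{main}) is proved.

\section{Tunneling analysis}

By a bounce we mean a smooth, $x$ dependent solution of the six dimensional Euclidean field equation for which $T$, $\int|W|\,d^4x$ and $\int\|\eta\|^4d^4x$ are finite. The last condition says that the field returns to the false vacuum at infinity. No symmetry is assumed. Following \cite{coleman}, the exponent $B$ is the infimum of the action (\ref{action}) over all bounces.

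We start with the lower bound. For a bounce, the tensor
\[
\Theta_{\mu\nu}=2\,{\rm Re}(\partial_\mu\eta,\partial_\nu\eta)-\delta_{\mu\nu}\big(\|\partial\eta\|^2+W\big)
\]
is conserved and integrable on $\mathbb R^4$. We multiply $\partial_\mu\Theta_{\mu\nu}=0$ by $x_\nu$ and a smooth cutoff, integrate by parts, and dilate the cutoff to infinity. This gives $\int\Theta_{\mu\mu}\,d^4x=0$, which is the usual virial relation
\begin{equation}
T=-2P,\qquad T+P=T/2 .
\label{virial}
\end{equation}
The sharp Sobolev inequality \cite{aubin,talenti} states that a function $g\in L^4(\mathbb R^4)$ with square integrable gradient obeys
\begin{equation}
\int g^4\,d^4x\le\frac3{32\pi^2}\Big(\int|\partial g|^2\,d^4x\Big)^2 .
\label{sob}
\end{equation}
We apply it to $g=\|\eta\|$, for which $|\partial g|\le\|\partial\eta\|$. Together with (\ref{main}) and (\ref{virial}) it gives
\[
\frac T2=-P\le\frac1{4\theta}\int\|\eta\|^4d^4x\le\frac{3T^2}{128\pi^2\theta}.
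\]
Since $T>0$, every bounce has
\begin{equation}
T+P\ge\frac{32\pi^2}3\,\theta .
\label{lower}
\end{equation}

Next we show that a bounce exists, by adapting the reduced variational problem of \cite{cgm,bl} to the full tower. Consider fields that depend on $x$ only through $\rho=|x|$, have the three integrals above finite, and have $P<0$. A large bubble of true vacuum is an example. Let $J_*$ be the infimum over this class of
\begin{equation}
J=\frac{T^2}{4|P|},
\end{equation}
which is invariant under dilations of $x$.

For such a field the Cauchy-Schwarz inequality gives
\begin{equation}
\|\eta(\rho)\|^2\le\Big(\int_\rho^\infty\|\partial_s\eta\|\,ds\Big)^2\le\frac T{4\pi^2\rho^2}.
\label{radial}
\end{equation}
Projecting $\psi$ pointwise onto the ball $|\psi|^2\le1+1/\Lambda$ does not increase $T$, $W$ or $\|\eta\|$, as the second form in (\ref{W}) shows. We may therefore choose a minimizing sequence that takes values in this ball, and dilate each member so that $P=-1$. Then $T$ is bounded along the sequence. By (\ref{local}) and (\ref{radial}), there is a fixed $\rho_0$ beyond which $W\ge0$ for every member. Consequently
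\begin{equation}
\int_{\rho<\rho_1}W\,d^4x\le-1\qquad\text{for all }\rho_1\ge\rho_0 .
\label{ball}
\end{equation}

Since $W\ge\|D\psi\|^2-2$, the sequence is bounded in $H^1$ on every bounded region of the six dimensional space. A subsequence converges weakly on each such region, and almost everywhere. The gradient terms are lower semicontinuous, and the other terms converge by dominated convergence. So the limit satisfies (\ref{ball}), and its $T$ is no larger than the limiting value. It has finite $\int\|\eta\|^4d^4x$ by (\ref{sob}) and Fatou's lemma, and hence $W\ge0$ beyond $\rho_0$ by (\ref{radial}). Letting $\rho_1\to\infty$ shows that $W$ is integrable and $P\le-1$. The limit therefore minimizes $J$.

Dilate the minimizer so that $T=-2P$. For compactly supported O(4) symmetric variations,
\[
0=\delta\ln J=\frac2T\,(\delta T+\delta P).
\]
The first variation of the action along any other perturbation equals that along its O(4) average, so it also vanishes. The minimizer is thus a bounded weak solution, and it is smooth by elliptic regularity. It is a bounce with $T+P=J_*$. Hence every trial field in the class gives
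\begin{equation}
B\le\frac\Lambda\lambda\,J .
\label{trial}
\end{equation}

It remains to choose a trial field. At $b=\frac12$ the two charged modes $k=0,-1$ with $l=0$ both have mass $m$. Their interference modulates $|\psi|^2$ along the circle, and the response of the neutral modes produces an attractive quartic interaction. Let
\begin{equation}
K=\frac{3\Lambda}{2\Lambda-3},\qquad\text{so that}\qquad\frac1K+\frac1\Lambda=\frac23 .
\end{equation}
For a real function $f(\rho)$ take
\begin{equation}
\eta_1=\frac f{\sqrt2}\,(1+e^{-iy}),\qquad
\eta_2=f^2\Big(-\frac K2-\frac12e^{iy}+\frac K6e^{2iy}\Big).
\end{equation}
Then $(\eta,L\eta)=m^2f^2-\frac16K^2f^4$, and
\[
\sigma=\Big(1-\frac{2K}3\Big)f^2\cos y+O(f^4)=-\frac K\Lambda f^2\cos y+O(f^4).
\]
It follows that
\begin{equation}
W=m^2f^2-\frac K4f^4+O(f^6),\qquad\|\partial_\mu\eta\|^2=\big(1+O(f^2)\big)f'^2,
\end{equation}
with constants that depend only on $\Lambda$.

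We take $f$ to be a Fubini profile \cite{fubini}, truncated in the manner of \cite{bn}:
\[
f=\epsilon\Big(\frac1{1+\rho^2}-\frac1{1+\ell^2}\Big)\quad(\rho<\ell),\qquad f=0\quad(\rho\ge\ell).
\]
The function $g=(1+\rho^2)^{-1}$ has $\int g'^2d^4x=4\pi^2/3$ and $\int g^4d^4x=\pi^2/6$. The truncation changes both by $O(\ell^{-2})$, and $\int f^2d^4x=O(\epsilon^2\ln\ell)$. Thus
\begin{align}
T&=\frac{4\pi^2}3\,\epsilon^2\big[1+O(\epsilon^2+\ell^{-2})\big],\\
-P&=\frac{\pi^2K}{24}\,\epsilon^4\big[1+O(\epsilon^2+\ell^{-2}+m^2\epsilon^{-2}\ln\ell)\big].
\end{align}
Choose $\ell=1/m$ and $\epsilon^2=m\sqrt{\ln(1/m)}$. For small $m$ we then have $P<0$ and
\begin{equation}
J=\frac{32\pi^2}{3K}\Big[1+O\big(m\sqrt{\ln(1/m)}\big)\Big].
\label{upper}
\end{equation}
When $\Lambda\le2$ we have $\theta=1/K$, and the leading term of (\ref{upper}) coincides with the lower bound (\ref{lower}).

\section{Tunneling probability result}

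We restore $\Lambda=\mu^2R^2-1$. For every flux and every pair of radii satisfying (\ref{stab}) with $n=1$, the winding state is a false vacuum and a bounce exists. By (\ref{lower}), the exponent in $\Gamma/V=Ae^{-B}$ obeys
\begin{equation}
B\ge\frac{32\pi^2}{9\lambda}\,\min\big(2\mu^2R^2-5,\ \mu^2R^2-2\big).
\label{res1}
\end{equation}

Whenever $r<R/\sqrt3$ we can set $b=\frac12$ and lower $|c|$ toward $\sqrt3\,r/2R$, which sends $M\to0$. For $\frac52<\mu^2R^2\le3$, equations (\ref{trial}), (\ref{upper}) and (\ref{res1}) give in this limit
\begin{equation}
B=B_0\Big[1+O\Big(MR\sqrt{\ln(1/MR)}\Big)\Big],\qquad
B_0=\frac{32\pi^2}{9\lambda}\,\big(2\mu^2R^2-5\big),
\label{res2}
\end{equation}
and the correction is nonnegative. The upper bound in (\ref{res2}) holds for all $\mu^2R^2>\frac52$. Taking the infimum over all stabilizing fluxes, we find
\begin{equation}
\inf_{b,c}B=B_0\quad\Big(\frac52<\mu^2R^2\le3\Big),\qquad\quad
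\frac12B_0<\inf_{b,c}B\le B_0\quad(\mu^2R^2>3).
\label{res3}
\end{equation}
The second radius does not appear in these formulas.

The dependence on the flux is quite different from that of (\ref{old}), which diverges as the flux is removed. Here $B$ stays above the positive bound (\ref{res1}) all the way down to the threshold $M=0$, and below the threshold the state is classically unstable. The infimum of $B$ tends to zero only as $\mu^2R^2\to\frac52$, where a neutral mode becomes massless as well.

As an illustration we take the values $\mu=75$ GeV and $\lambda=0.09$ used in \cite{roy}. The winding vacuum then requires $1/R<47.4$ GeV. As $1/R$ decreases to $43.3$ GeV, the exact value $B_0$ rises from zero to about $390$. For all larger radii and all stabilizing fluxes, $B$ is at least this large. With these parameters the exact formula thus covers every radius at which the suppression can be weaker than about $e^{-390}$. The numbers only illustrate the model, and we do not propose such radii as realistic.

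On the circle, the state $\phi_+$ decays with no exponential suppression. Weinberg and Wu \cite{ww} showed that a state localized at an unstable homogeneous configuration decays, per unit volume, at twice the magnitude of the imaginary part of the effective potential. At one loop, each real mode of squared mass $-\kappa^2$ contributes
\[
\int_{|{\bf k}|<\kappa}\frac{d^3k}{(2\pi)^3}\sqrt{\kappa^2-{\bf k}^2}=\frac{\kappa^4}{32\pi}.
\]
By (\ref{tach}) the whole tower contains two such modes, with $\kappa=|b|/R$. At this order, therefore,
\begin{equation}
\frac\Gamma V=\frac{b^4}{16\pi R^4}.
\end{equation}
For $|b|/R=3$ GeV this is $1.6$ GeV$^4$, and the unstable mode grows on a time scale of $2\times10^{-25}$ s. This replaces the exponent $B=4.5\times10^9$ found in \cite{roy}.

We have not calculated the coefficient $A$ for the winding vacuum, and we do not know whether $\inf B=B_0$ continues to hold for $\mu^2R^2>3$. All the results assume a fixed background gauge field. Both $\phi_+$ and the winding state carry an internal current, which would act as a source for dynamical gauge fields, so that case needs a separate analysis.

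\end{document}
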